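# Branching transitive closure without commutativity, modulo counting, or unbounded branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fülöp and Vogler characterized the recognizable weighted tree languages by one branching transitive closure of first-order step formulas. Their theorem needs a commutative semiring, modulo counting, and a branching degree exponential in the number of states. We remove all three requirements. Over every semiring, one closure of degree three of *local* first-order step formulas suffices. Over commutative semirings degree two suffices, which is optimal. The closure operator is unchanged, but its progress condition is relaxed, and we prove that none of the three improvements is possible under the original condition. We also remove modulo counting and the ancestor order from the Fülöp–Vogler ∃X∀x normal form, and show that over noncommutative semirings no fixed number of set quantifiers suffices.

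## 1. Introduction

### Previous results

Over commutative semirings, weighted tree automata are equivalent to restricted weighted monadic second-order logic, RMSO (Droste and Vogler [5]). On words, over any semiring, Bollig, Gastin, Monmege and Zeitoun [1] characterized recognizability by one forward transitive closure of a step formula over FO+mod, which is first-order logic with modulo counting. They also obtained a normal form with one set quantifier. On trees, first-order logic with ordinary monadic transitive closure is strictly weaker than MSO (ten Cate and Segoufin [2]).

To our knowledge, the strongest transitive closure characterization for weighted tree languages is the following.

> **Theorem (Fülöp and Vogler [6, Theorem 4.1]).** Let S be a commutative semiring, and let 𝓛 be Boolean FO+mod or Boolean MSO. A weighted tree language is recognizable iff it is the branching transitive closure of a progressing family of 𝓛-step formulas, iff it is defined by ∃X∀x θ with θ an 𝓛-step formula, iff it is RMSO-definable.

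For an automaton with n states and maximal rank ρ, their construction counts modulo n and makes up to ρⁿ recursive calls in one step.

Two unweighted results are also relevant. Crespi Reghizzi and San Pietro [3, 4] showed that every regular word or tree language is a projection of a strictly locally testable language over an alphabet of twice the size. Gottlob and Koch [7] showed that monadic datalog, with an unrestricted number of recursive predicates, captures MSO on trees.

### What is new

We replace "progressing" by a weaker condition, "monotone", and obtain the following characterizations (Theorem 1).

| Normal form | Semirings | Formulas | Calls per step |
|---|---|---|---|
| closure, [6] | commutative | FO+mod | up to ρⁿ |
| closure, here | **all** | **local FO** | **3** |
| closure, here | **all** | local FO+mod | **2** |
| closure, here | commutative | **local FO** | **2** |
| ∃X∀x, [6] | commutative | FO+mod | – |
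| ∃X∀x, here | commutative | **local FO**, radius O(log n) | – |

Local formulas inspect a ball of fixed radius and use neither modulo counting nor the ancestor order. The Boolean instance of the local ∃X∀x form is essentially the result of [3, 4].

Theorem 2 shows that the progress condition has to be relaxed: for progressing families, commutativity, exponential degree and modulo counting are each unavoidable.

We use three ideas from earlier work. Representing states by positions is due to Thomas [11], and was adapted to weights in [1, 6]. Giving each branching node a private path is a device familiar from Potthoff and Thomas [9]. Self-synchronizing codes are used in [3, 4]. Our main additional idea is to let the recursive calls themselves certify the depth of the current node modulo a constant. We arrange that the recursion can succeed only at depths in a Sidon set, so the depth difference of two successful calls determines both residues.

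## 2. Definitions and results

Fix a finite ranked alphabet Σ and a semiring S with 0 ≠ 1. Multiplication need not commute. In a tree ξ, the root is ε, the depth of a node v is |v|, and the i-th child of u is ui. "Below" includes equality. We write ⪯ for preorder, in which a node precedes its descendants and siblings are ordered from left to right. All products over nodes are taken in preorder.

A weighted tree automaton (Q, δ, F) defines

$$h(\sigma(\xi_1,\dots,\xi_k))_q=\sum_{q_1,\dots,q_k}\delta(q_1\dots q_k,\sigma,q)\,h(\xi_1)_{q_1}\cdots h(\xi_k)_{q_k}.$$

It recognizes $r(\xi)=\sum_{q\in F}h(\xi)_q$. By distributivity, $h(\xi)_q$ is the sum, over all runs with root state q, of the product of the transition weights. When ξ is fixed, $h(v)_q$ denotes the value on the subtree at v.

### Formulas

FO and MSO are the Boolean logics with label predicates, child relations and the ancestor order. FO+mod adds the predicates |x| ≡ i (mod M).

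An *𝓛-step formula* is an S-valued function of a tree and a variable assignment that takes finitely many values, each on an 𝓛-definable set. These are exactly the functions denoted by the step formulas of [1, 6]. The sentence $\exists X_1\dots\exists X_k\forall x\,\theta$ denotes $\sum_{X_1,\dots,X_k}\prod_v\theta(X_1,\dots,X_k,v)$.

A function φ(x, y₁, …, y_k) is *R-local* if:

- it vanishes unless every yᵢ is within distance R of x; and
- it depends only on the isomorphism type of the ball of radius R around x, with x, y₁, …, y_k marked.

The ball carries its labels, its child relations and any free set variables. There are finitely many ball types, so a local function is an FO-step formula that does not use the ancestor order. A function is *local modulo M* if it may also depend on |x| mod M.

### Branching transitive closure

A *family of degree m* is a sequence $\Phi=(\varphi_k(x,y_1,\dots,y_k))_{0\le k\le m}$. Fix a tree ξ.

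A *step* is a tuple (v; v₁, …, v_k) whose *weight* φ_k(v, v₁, …, v_k) is nonzero. An *unfolding from v* is a finite ordered tree whose vertices, the *calls*, carry nodes of ξ. Its root carries v, and each call together with its children forms a step. Its weight is the product of its step weights, in the preorder of the unfolding. We set

$$\mathrm{BTC}(\Phi)(\xi)=\text{the sum of the weights of all unfoldings from }\varepsilon ,$$

provided there are finitely many.

For D ≥ 1, let ⟨v⟩ be the lowest ancestor of v, possibly v itself, whose depth is divisible by D. A family is *progressing with stride D* if, in every step, ⟨v₁⟩, …, ⟨v_k⟩ are distinct descendants of ⟨v⟩ at distance D, listed from left to right. These are the families of [6], and on them BTC has the same semantics as there [6, Observation 3.1].

Call a node *neutral* if there is exactly one unfolding from it and all steps of that unfolding have weight 1. The *core* of an unfolding consists of its calls at non-neutral nodes.

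**Definition.** Φ is *monotone* if there is N ≥ 1 such that the following hold in every tree.

- **(M1)** In every step (v; v₁, …, v_k), each vᵢ is within distance N of v.
- **(M2)** Suppose the core of an unfolding from ε, listed in preorder, carries the nodes v₁, …, v_l. Then there are nodes u₁ ⪯ … ⪯ u_l, none occurring more than N times, with dist(uᵢ, vᵢ) ≤ N.

Thus, apart from neutral tests, the recursion reads the input in preorder up to a bounded displacement.

Every progressing family is monotone. Along the preorder of an unfolding the nodes ⟨v⟩ increase strictly, so we may take uᵢ = ⟨vᵢ⟩ and N = 3D. Proposition 5 shows that a monotone family has finitely many unfoldings from ε.

### Results

**Theorem 1.** *For every semiring S and every $r:T_\Sigma\to S$, the following are equivalent.*

- **(a)** *r is recognizable.*
- **(b)** *r = BTC(Φ) for a monotone family of degree 3 of local formulas.*
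- **(c)** *r = BTC(Φ) for a monotone family of degree 2 of formulas that are local modulo some M.*
- **(d)** *r = BTC(Φ) for a monotone family of MSO-step formulas.*
- **(e)** *r is defined by ∃X₁…∃X_k∀x θ for some k and some MSO-step formula θ.*

*If S is commutative, they are also equivalent to the following.*

- **(f)** *r = BTC(Φ) for a monotone family of degree 2 of local formulas.*
- **(g)** *r is defined by ∃X∀x θ with θ local.*

*In (g), radius O(log n) suffices for an automaton with n ≥ 2 states.*

The equivalence of (a) and (e) is standard and is included for comparison with (g).

**Theorem 2.**

1. *Let S be the semiring of finite languages over {a, b, #}. For every k ≥ 1, some recognizable weighted language of binary trees is definable neither by ∃X₁…∃X_k∀x θ with θ an MSO-step formula, nor by a progressing family of MSO-step formulas.*
2. *Let S = ℕ. For every n ≥ 2 there is an n-state automaton, over a fixed alphabet of maximal rank 2, such that every equivalent progressing family of MSO-step formulas has degree at least $2^{n-1}$.*
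3. *Let S be any commutative semiring. Let $r_m$ be the characteristic function of the words over {a, b} whose number of b's is divisible by m. If a progressing family of FO+mod-step formulas defines $r_m$, then the least common multiple of its moduli is at least m − 1. In particular, $r_3$ requires modulo counting.*

Without weights, no side condition is needed.

**Corollary 3.** *A tree language L is regular iff there are local first-order formulas φ₀, φ₂ such that L consists of the trees whose root belongs to the least set X closed under*

$$X(x)\leftarrow\varphi_0(x),\qquad X(x)\leftarrow\varphi_2(x,y,z)\wedge X(y)\wedge X(z).$$

*One recursive atom does not suffice, even with arbitrary FO+mod formulas.*

*Proof.* The least set is MSO-definable. Conversely, apply (f) over the Boolean semiring and absorb φ₁(x, y) into φ₂ as φ₁(x, y) ∧ z = y.

With one recursive atom, membership of the root is expressible in first-order logic with monadic transitive closure, which also defines the modulo predicates. By [2], that logic does not define all regular tree languages. ∎

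Thus the degree in (f) is optimal. We leave open whether the degree in (b) can be lowered to two for all noncommutative semirings.

## 3. From logic to automata

**Lemma 4.** *Let Γ be finite, let w: Γ → S, and let L be an MSO-definable set of pairs (ξ, κ), where κ labels the nodes of ξ by elements of Γ. Then*

$$\xi\mapsto\sum_{\kappa:(\xi,\kappa)\in L}\ \prod_v w(\kappa(v))$$

*is recognizable.*

*Proof.* Take a deterministic bottom-up automaton for L [10], and keep its final states. Let δ(q₁…q_k, σ, q) be the sum of w(γ) over those γ for which that automaton maps (q₁…q_k, (σ, γ)) to q. By induction, $h(\xi)_q$ is the sum of the products over all labellings that evaluate to q. No factors are interchanged. ∎

This proves (e)⇒(a): label each node by its membership bits and its value of θ. For (a)⇒(e), use one set variable per state, and let θ check the run and return the transition weight.

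The implications from (b), (c) and (f) to (d), and from (g) to (e), are trivial. The next proposition gives (d)⇒(a).

**Proposition 5.** *A monotone family Φ of MSO-step formulas has finitely many unfoldings from the root of each tree, and BTC(Φ) is recognizable.*

*Proof.* Call a node *productive* if there is an unfolding from it. The productive nodes form the least set that contains v whenever some step from v calls only members of the set.

The neutral nodes form the least set that contains v whenever both of the following hold:

- exactly one step from v calls only productive nodes;
- this step has weight 1 and calls only members of the set.

Both sets are therefore MSO-definable.

All calls below a neutral call are neutral. So the core of an unfolding is closed under taking parents, and the unfolding is determined by its core together with the steps taken there.

Let N witness monotonicity. A *slot* is a pair (u, i), where u is a node and 1 ≤ i ≤ N. Order slots lexicographically. Given an unfolding from ε, place its core calls greedily, in preorder. Each call receives the least slot that follows all slots already used and whose node is within distance N of the node the call carries.

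By (M2), some strictly increasing placement with this distance bound exists. By induction, each greedy slot is no later than the corresponding slot of that placement. Hence the greedy placement never fails.

In each occupied slot, record the step taken by its call, the weight of that step, and a pointer to the slot of each child in the core. Every node mentioned is within distance 3N of the slot's node, and we name it by the shortest path to it. This encodes the unfolding injectively as a labelling of ξ over a fixed finite alphabet Γ. Finiteness follows.

If ε is neutral, the only encoding has no occupied slot. Otherwise, a labelling is an encoding exactly when:

1. every record describes a step from a non-neutral node, with its correct weight;
2. a called node has a pointer iff it is non-neutral, and the pointer leads to a slot recording a step from that node;
3. the pointers arrange the occupied slots into an ordered tree whose root records a step from ε;
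4. the preorder of this tree agrees with the order of slots;
5. every occupied slot obeys the greedy rule.

A set of slots is an N-tuple of sets of nodes, so these conditions are MSO-definable.

For γ ∈ Γ, let w(γ) be the product of its recorded weights in slot order. Calls outside the core contribute 1. By condition 4, the weight of the unfolding encoded by κ is therefore $\prod_v w(\kappa(v))$. Apply Lemma 4. ∎

It remains to derive (b), (c), (f) and (g) from (a). Fix an automaton (Q, δ, F) recognizing r.

## 4. A local decomposition of trees

Let K ≥ 2 be a parameter. A node is *tall* if its subtree has height at least K.

The *principal child* of an inner node is its leftmost child maximizing min(K, height of the subtree). The edges to principal children partition the nodes into *principal paths*. The truncated height drops by at most one along such an edge. Hence the principal path continues for at least K edges below any tall node.

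We distinguish three kinds of nodes.

- A *post* is a tall node that either is the top of its principal path, or has depth divisible by K and distance at least K from that top.
- A *fork* is a node with at least two tall children.
- A *joint* is a post or a fork.

The *segment* of a post consists of the post and the next K − 1 nodes on its principal path. It contains exactly one node of each depth residue modulo K. Two posts on the same principal path are at distance at least K, so **segments are pairwise disjoint**.

Each joint has a *sponsor*. A post sponsors itself. The sponsor of any other joint is its leftmost non-principal tall child, which is a post. Thus a post sponsors itself, possibly its parent, and nothing else.

**Lemma 6.** *For every node c, one of the following holds.*

- **(A)** *There is no joint below c, and the subtree at c has height less than 3K.*
- **(B)** *There is a joint $\hat c$ below c, at distance less than 2K, such that every joint below c is below $\hat c$. The nodes below c but not below $\hat c$ lie within distance 3K of c.*

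*Proof.* Follow the principal path c = c₀, c₁, …, and stop at the first node that is a joint or is not tall. If $c_0,\dots,c_{2K-1}$ are all tall, then one of $c_K,\dots,c_{2K-1}$ has depth divisible by K and is a post. So we stop after fewer than 2K edges.

Before the stop, every node is tall and is not a fork. Its non-principal children are therefore not tall, and their subtrees contain no joint. We are in case (A) if the last node is not tall, and in case (B) otherwise. ∎

In case (B), the *link of c* is the set of nodes below c but not below $\hat c$. It may be empty. Links of distinct children of joints are disjoint.

All these notions are defined by inspecting O(K) levels. Thus the status of a node, its segment, its sponsor and the links of its children are determined by a ball of radius O(K) around it and its depth modulo K.

### Evaluating a link

Let π assign states to the link of c and to $\hat c$. Let L(π) be the product of the transition weights at link nodes preceding $\hat c$ in preorder. Let R(π) be the product at link nodes following $\hat c$. Distributivity gives

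$$h(c)_q=\sum_{\pi:\ \pi(c)=q}L(\pi)\;h(\hat c)_{\pi(\hat c)}\;R(\pi).$$

Call the link *two-sided* if S is noncommutative and some link node follows $\hat c$. If the link is not two-sided, then

$$h(c)_q=\sum_{p}\mu_c(q,p)\,h(\hat c)_p,\tag{1}$$

where $\mu_c(q,p)$ is the sum of L(π)R(π) over all π with π(c) = q and $\pi(\hat c)=p$.

Links have bounded size, so all possible values R(π), over all trees, belong to one finite nonempty set $\{b_0,\dots,b_{E-1}\}$. Grouping the terms by this value gives, for a two-sided link,

$$h(c)_q=\sum_{p}\sum_{j<E}\lambda_c(q,p,j)\,h(\hat c)_p\,b_j.\tag{2}$$

Here $\lambda_c(q,p,j)$ is the sum of L(π) over all π with π(c) = q, $\pi(\hat c)=p$ and $R(\pi)=b_j$.

The number E depends on K and may greatly exceed it, so a segment may be too short to hold one node for each $b_j$. We will store these constants at nodes shared by many links.

## 5. Degree two with modulo counting: (a)⇒(c)

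### Items and cells

A joint u with k children has the following *items*, for 1 ≤ i ≤ k and all choices of states.

| Item | Intended value |
|---|---|
| $A(u,q)$ | $h(u)_q$ |
| $B(u,i,q_i\dots q_k)$ | $h(ui)_{q_i}\cdots h(uk)_{q_k}$ |
| $C(u,i,q)$ | $h(ui)_q$ |

The *type* of an item is the item with u erased, together with a bit saying whether u is its own sponsor. Number the possible types 1, …, τ. The number τ depends only on Q and Σ, and not on K. Now choose

$$K=2^{\tau+4},\qquad s_t=2^t-1\quad(0\le t\le\tau+3),\qquad Y=\{s_0,\dots,s_{\tau+3}\}.$$

The integers $2^t-2^{t'}$ with t ≠ t′ are nonzero, pairwise distinct, and of absolute value less than K/2. This gives the Sidon property:

> **(Sid)** The differences s − s′, for ordered pairs of distinct elements of Y, are nonzero and pairwise distinct modulo K.

Write $d=s_{\tau+1}$, $g=s_{\tau+2}$ and $g'=s_{\tau+3}$. The residues g and g′ are reserved for Section 6.

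The *cell* of an item of u of type t is the node of depth $s_t$ modulo K in the segment of u's sponsor. A cell determines the sponsor and the type, and hence the item. We identify items with their cells. The root is not a cell, since its residue is s₀ = 0.

If S is commutative, put M = K. Otherwise put M = KE, and call every node of depth d + jK modulo M a *constant node for $b_j$*.

### The steps

If ξ has height less than M, the only rule is (ε; ), with weight r(ξ). Whether this case applies is visible within distance 2M of any node.

Suppose now that ξ has height at least M. Then its root is a post.

In the noncommutative case, each node c has a constant node for $b_j$ within distance 2M. If |c| ≥ M, an ancestor will do. Otherwise any node of depth d + jK < M will do. Let const(c, j) be the first such node in preorder.

A rule $v\to w\cdot v_1\cdots v_k$ denotes the step (v; v₁, …, v_k) with weight w. Rules of weight zero are omitted. With c = ui, the rules are:

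$$\begin{aligned}
\varepsilon&\to 1\cdot A(\varepsilon,q)&&q\in F,\\
A(u,q)&\to\delta(q_1\dots q_k,\xi(u),q)\cdot B(u,1,q_1\dots q_k),\\
B(u,i,q_i\dots q_k)&\to1\cdot C(u,i,q_i)\,B(u,i+1,q_{i+1}\dots q_k)&&i<k,\\
B(u,k,q_k)&\to1\cdot C(u,k,q_k),\\
C(u,i,q)&\to h(c)_q&&\text{case (A)},\\
C(u,i,q)&\to\mu_c(q,p)\cdot A(\hat c,p)&&\text{case (B), not two-sided},\\
C(u,i,q)&\to\lambda_c(q,p,j)\cdot A(\hat c,p)\,\mathrm{const}(c,j)&&\text{case (B), two-sided},\\
v&\to b_j&&v\text{ a constant node for }b_j.
\end{aligned}$$

Distinct rules give distinct tuples of nodes, so they define a family Φ of degree 2. By Section 4 and the choice of const(c, j), it is local modulo M.

### Correctness

Starting from A(u, q), the rules pass through boundedly many items of u. They then terminate, or reach constant nodes, or reach A-items of joints strictly below u.

Use induction from the leaves, with the definition of h and equations (1) and (2). It shows that the total weight of the unfoldings from each item is its intended value. Hence BTC(Φ) = r.

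### Monotonicity

Locality gives (M1), and (M2) is trivial for trees of height less than M. In the other trees, assign to every call a *target* at bounded distance:

- the initial call has target ε;
- A(u, q) has target u;
- B(u, i, …) and C(u, i, q) have target ui;
- a call to const(c, j) has as target the first node of the link of c that follows $\hat c$.

The last target follows the entire subtree at $\hat c$ and lies below c. By induction, the targets in an unfolding from A(u, q) are nondecreasing in preorder and lie below u. The same holds for C(u, i, q), with ui in place of u.

Each joint and each link is processed at most once. So a node is the target of at most one call of each kind. This proves (M2), even with the neutral calls included, and establishes (c).

## 6. Eliminating modulo counting: (a)⇒(b) and (a)⇒(f)

### Adding guards

A *guard* is a node of depth g or g′ modulo M. Its residue modulo K distinguishes it from the root, the cells and the constant nodes. For |v| ≥ M, let G(v) and G′(v) be the nearest proper ancestors of v of depths g and g′ modulo M, respectively.

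We construct a family Φ⁺ from Φ. First give every guard v the step (v; ) of weight 1. Then, whenever |v| ≥ M, change every step from v as follows, keeping its weight:

$$\begin{aligned}
(v;\,)&\ \text{ becomes }\ (v;G(v),G'(v)),\\
(v;y)&\ \text{ becomes }\ (v;G(v),y),\\
(v;y,z)&\ \text{ becomes }\ (v;G(v),y,z)\quad\text{if }S\text{ is noncommutative}.
\end{aligned}$$

If S is commutative, steps with two calls are unchanged. Since Φ never calls a guard, distinct steps remain distinct. The family Φ⁺ is local modulo M. It has degree 3, or degree 2 if S is commutative.

By induction on depth, every guard is neutral. Deleting the calls to guards is therefore a weight-preserving bijection from the Φ⁺-unfoldings from ε to the Φ-unfoldings from ε. Hence BTC(Φ⁺) = r. The targets of Section 5, restricted to the core, show that Φ⁺ is monotone.

Call a node v *legal* if |v| mod K belongs to Y, and |v| ≡ g (mod K) implies |v| ≡ g (mod M). Call a pair (s, s′) of distinct elements of Y *admissible* if s = g or M = K. The family Φ⁺ has two properties.

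- **(P1)** Every node from which there is a step is legal.
- **(P2)** Every step (v; v₁, …, v_k) with |v| ≥ M has k ≥ 2, and some admissible pair (s, s′) satisfies |v₁| ≡ s (mod M) and |v₂| ≡ s′ (mod K).

Property (P1) holds by construction. Property (P2) is clear for the changed steps. An unchanged step with |v| ≥ M occurs only when S is commutative, so M = K. It calls a C-item and a B-item, which have different types, and (P2) follows.

### Reading the depth from the calls

Choose a radius R ≥ M for Φ⁺, and write

$$\varphi_k^+(v,\bar v)=F_k\big(\text{marked }R\text{-ball of }v,\ |v|\bmod M\big).$$

Set $F_k=0$ on combinations of ball and residue that never occur. Define $\varphi_k^*$ by the same expression, with |v| replaced by the following number j.

- If |v| < M, let j = |v|.
- If |v| ≥ M, k ≥ 2, and |v₁| − |v₂| ≡ s − s′ (mod K) for an admissible pair (s, s′), let j = s + |v| − |v₁|. The pair is unique by (Sid).

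In all other cases, and whenever some vᵢ is outside the ball, let $\varphi_k^*=0$.

The ball determines whether |v| < M, and determines |v| in that case. It also determines all depth differences inside it. So the resulting family Φ\* is local, with no modulo counting.

**Lemma 7.** *Φ\* and Φ⁺ have the same unfoldings from every node, with the same step weights.*

*Proof.* For a Φ⁺-step, (P2) gives j ≡ |v| (mod M). It is therefore a Φ\*-step of the same weight.

Conversely, we use induction on the height of a Φ\*-unfolding. Let (v; v₁, …, v_k) be its first step. By induction, the sub-unfoldings from the vᵢ are Φ⁺-unfoldings. By (P1), every vᵢ is legal.

If |v| < M, the two families agree at v. Otherwise, let (s, s′) be the admissible pair used to define j. The residues of |v₁| and |v₂| modulo K belong to Y and differ by s − s′. By (Sid), |v₁| ≡ s (mod K).

Either M = K, or s = g and legality applies. In both cases |v₁| ≡ s (mod M). Thus j ≡ |v| (mod M), and the first step is a Φ⁺-step of the same weight. ∎

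Consequently Φ\* defines r and has the same neutral nodes as Φ⁺. It inherits (M2), and satisfies (M1) by locality. This proves (b) and (f).

## 7. One set quantifier and a local kernel: (a)⇒(g)

Let S be commutative and n = |Q|. Encode the states by distinct bit strings of length ℓ = max(1, ⌈log₂ n⌉). Apply Section 4 with the new parameter K = 4ℓ + 3.

### Recovering the depth

Call a set X of nodes *framed* if:

- it contains every node of depth 0 or 1 modulo K; and
- it contains no node of depth 2, 4, …, 4ℓ + 2 modulo K.

The other 2ℓ residues, 3, 5, …, 4ℓ + 1, are the *data residues*. In a framed set, a parent and its child both belong to X exactly when the parent's depth is divisible by K.

For arbitrary X, define the *apparent depth* j(v) as follows. If |v| ≤ K, let j(v) = |v|. Otherwise, among the K + 1 nearest proper ancestors of v, take the lowest parent–child pair contained in X. Let j(v) be the distance from that parent to v. If there is no such pair, j(v) is undefined.

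The *frame test* at v requires that j(v) is defined and that v obeys the framing conditions for depth j(v). This test is local, of radius O(K).

If all proper ancestors of v obey the true framing conditions, then j(v) is defined and j(v) ≡ |v| (mod K). By induction on depth, all frame tests succeed iff X is framed. In that case every apparent depth is correct modulo K.

### Encoding states

Given a map κ from the joints to Q, define a framed set $X_\kappa$. For each joint u, write the code of κ(u) on the segment of its sponsor. Use the first ℓ data residues if u sponsors itself, and the last ℓ otherwise. Leave all unused nodes with data residues outside $X_\kappa$.

Segments are disjoint, so $\kappa\mapsto X_\kappa$ is well defined and injective. A framed set has this form iff it contains no unused data node and the bits of each joint encode a state. Given depths modulo K, these *code tests* are local, of radius O(K).

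For a joint u with k children, put

$$W_u(\kappa)=\sum_{q_1,\dots,q_k}\delta(q_1\dots q_k,\xi(u),\kappa(u))\prod_{i=1}^k m_{ui}(q_i),$$

where $m_c(q)=h(c)_q$ in case (A), and $m_c(q)=\mu_c(q,\kappa(\hat c))$ in case (B). By (1), commutativity and induction from the leaves,

$$h(u)_q=\sum_{\kappa:\ \kappa(u)=q}\ \prod_{u'}W_{u'}(\kappa).\tag{3}$$

Here u′ ranges over the joints below u, and κ over the state assignments to them.

### The kernel

The formula θ(X, v) uses j(v) in place of the depth. It returns 0 if the frame test or a code test fails at v, or if j(v) is inconsistent with the ball of v. Otherwise it returns:

- $W_v(\kappa)$ at a joint, reading κ from X, except that it returns 0 at the root if κ(ε) ∉ F;
- r(ξ) at a root that is not tall;
- 1 at every other node.

This formula is local, of radius O(K) = O(ℓ). Only the sets $X_\kappa$ can contribute to ∃X∀x θ.

If the root is tall, their total contribution is r(ξ) by (3). Otherwise there are no joints, there is exactly one set $X_\kappa$, and it contributes r(ξ). This completes the proof of Theorem 1. ∎

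**The logarithmic radius is optimal.** The Boolean language $\{\gamma^{n-1}\alpha\}$ of unary trees has an n-state automaton. Suppose an R-local kernel defines it, and take a witnessing set X. If $n-2R-1>2^{2R+1}$, then two windows of 2R + 1 consecutive γ-nodes carry the same bits. Delete the stretch from the start of the first window to just before the start of the second. This creates no new R-ball, so a shorter tree is accepted. Hence R = Ω(log n).

## 8. Proof of Theorem 2

### 8.1 Commutativity

Let Σ consist of a binary symbol σ and a leaf symbol α, and put d = 2k + 1. Take one final state q and states $p_z$ for $z\in\{a,b\}^d$. The nonzero transitions are

$$\delta(qp_z,\sigma,q)=\{z\},\qquad\delta(\alpha,q)=\{\#\},\qquad\delta(\alpha,p_z)=\{z^{\rm rev}\}.$$

Let $\xi_m$ be the left comb with m inner nodes. It has 2m + 1 nodes, and

$$r(\xi_m)=\{w\#w^{\rm rev}:w\in\{a,b\}^{dm}\}.$$

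Suppose r has a definition of either kind in the theorem. We claim that $r(\xi_m)$ is a union of at most $2^{k(2m+1)}$ products $A_1\cdots A_l$, whose factors come from a finite collection independent of m.

For the quantified sentence, there is one product for each choice of X₁, …, X_k. For a progressing family, an unfolding is determined by the set of nodes it visits. Indeed, the nodes ⟨v⟩ of its calls are distinct and determine both the parent relation and the order of children. This proves the claim.

Let C bound the cardinalities of the factors, and consider a nonempty product contained in $r(\xi_m)$. All its words have the same length, so the same is true within each factor. The central letter # therefore comes from one fixed factor $A_i$.

Changing the word chosen from any other factor changes only one side of #, which is impossible. So all other factors are singletons, and the product has at most C elements. Hence

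$$2^{(2k+1)m}\le C\cdot2^{k(2m+1)}.$$

This is false for large m. ∎

### 8.2 Degree

Add a unary symbol γ, and put d = n − 1. Use the states 0, …, d, with 0 and d final. Whenever the indices are at most d, set

$$\delta(\alpha,0)=1,\qquad\delta(i,\gamma,i)=\delta(i,\gamma,i+1)=1,\qquad\delta(ij,\sigma,i+j)=2.$$

All other weights are zero. If ξ has $|\xi|_\sigma$ symbols σ and $|\xi|_\gamma$ symbols γ, then

$$r(\xi)=2^{|\xi|_\sigma}\left(1+\binom{|\xi|_\gamma}{d}\right).$$

Suppose a progressing family of stride D and degree m ≥ 1 defines r.

**First, $m\ge2^D$.** On the complete binary tree of height H, an unfolding has at most $c_H=(H+1)m^{H/D}$ calls. Let C ≥ 2 bound the step weights and the number of steps from a node. There are at most $C^{c_H}$ unfoldings, each of weight at most $C^{c_H}$. Thus $2^H-1\le2c_H\log_2C$ for all H, which forces $m\ge2^D$.

**Second, D ≥ d.** Cut $\gamma^L\alpha$ into consecutive blocks of D nodes. An unfolding visits one node in each block until it stops. So the value is an entry of a product of (D + 1) × (D + 1) matrices, one for each block. The indices are the D offsets and an absorbing index "stopped".

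The step weights are MSO-definable. Hence there are T and P, with P a multiple of D, such that inserting $\gamma^P$ into an unmarked stretch of at least T symbols γ changes no step weight.

Take L = L₀ + jP with L₀ large. The matrices near the two ends do not depend on j, and those in between repeat with period P/D. Hence

$$1+\binom{L_0+jP}{d}=\mathbf x\,A^j\,\mathbf y$$

for fixed vectors **x**, **y** and a fixed matrix A of dimension D + 1.

The left side is a polynomial of degree d in j, so its shortest linear recurrence over ℚ has order d + 1. The Cayley–Hamilton theorem gives d + 1 ≤ D + 1.

Together, the two bounds give $m\ge2^{n-1}$. ∎

### 8.3 Modulo counting

View words as unary trees with an end marker e. On words, a progressing family makes at most one call per step, and every step (x; y) satisfies 0 < y − x ≤ N for a constant N. We use only these properties, so the bound also applies to bounded forward transitive closure on words.

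Let P be the least common multiple of the moduli, with P = 1 if there are none. We may assume m ≥ 2.

**Reduction to a field or the Boolean semiring.** We recall the standard fact that S has a homomorphism to one of these.

If 1 has an additive inverse, then S is a nonzero commutative ring and has a field as a quotient. Otherwise, call an ideal I *strong* if x + y ∈ I implies x ∈ I. The additively invertible elements form a proper strong ideal. By Zorn's lemma there is a maximal proper strong ideal I.

For a ∉ I, maximality gives an equation 1 + y = i + sa with i ∈ I and y, s ∈ S. Multiplying two such equations shows that the complement of I is closed under multiplication. The indicator of this complement is thus a homomorphism to the Boolean semiring.

Applying the homomorphism to all step weights preserves our hypotheses. So we may assume that S is a field or the Boolean semiring.

**A factorization.** Put $U=a^P$ and $V=ba^{P-1}$. Annotate letters by their positions modulo P, and use the aperiodicity of first-order definable languages [8]. This gives T ≥ 1 such that replacing an unmarked factor $U^i$ by $U^{i'}$, or $V^i$ by $V^{i'}$, changes no step weight when i, i′ ≥ T. Take T divisible by m.

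For 0 ≤ s, t < m, consider

$$w(s,j,t)=V^{T+s}\,U^T\,U^j\,U^T\,V^{T+m-t}\,e .$$

Its value is 1 if s = t, and 0 otherwise. Number the positions so that the middle factor $U^j$ occupies [0, jP), and assume jP ≥ 2N. The choice of T has four consequences.

- Steps involving only positions less than jP do not depend on t.
- Steps involving only positions less than N depend on neither j nor t.
- Steps involving only positions at least jP − N, measured from jP, depend on neither s nor j.
- The weight of a step (x; y) inside [0, jP) depends only on x mod P and y − x.

The last weights define a P-periodic weighted graph on ℤ. Let W(x, y) be the total weight of its paths from x to y. Then W(x + P, y + P) = W(x, y), and W(x, y) = 0 for y < x.

The unfoldings that stop before jP have a total weight $c_s(j)$, independent of t. Split each other unfolding at its first position u ≥ 0 and at its last position jP − v < jP. This gives

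$$[s=t]=c_s(j)+\sum_{u=0}^{N-1}\sum_{v=1}^{N}\lambda_s(u)\,W(u,jP-v)\,\rho_t(v),\tag{4}$$

where the prefix weights $\lambda_s$ are independent of j and t, and the suffix weights $\rho_t$ are independent of s and j.

**The Boolean case.** Taking t ≠ s in (4) shows that $c_s(j)=0$. Fix j with jP ≥ 3N. For each s, choose $u_s,v_s$ giving a nonzero term in (4) with t = s.

If m > P, then $u_s=u_t+iP$ for some s ≠ t and some integer i with |iP| < N. By periodicity,

$$W\big(u_s,(j+i)P-v_t\big)=W(u_t,jP-v_t)=1.$$

This contradicts (4) for (s, j + i, t). Hence m ≤ P.

**The field case.** Over the field S((z)), define an m × P matrix Λ and a P × m matrix H by

$$\Lambda_{s,k}=\sum_{i:\ 0\le k+iP<N}\lambda_s(k+iP)z^i,\qquad H_{k,t}=\sum_{j\ge0}\sum_{v=1}^N W(k,jP-v)\rho_t(v)z^j,$$

where 0 ≤ k < P. By periodicity, the coefficient of $z^j$ in $(\Lambda H)_{s,t}$ is the double sum in (4).

Let C be the matrix with entries $C_{s,t}=\sum_{j:\,jP\ge2N}c_s(j)z^j$. All its columns are equal, so Z = C + ΛH has rank at most P + 1.

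By (4), Z differs from I/(1 − z) by a polynomial matrix, where I is the m × m identity matrix. Thus (1 − z)Z is a polynomial matrix whose value at z = 1 is I. Its determinant is nonzero, so Z has rank m. Therefore m ≤ P + 1. ∎
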